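\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\nl}{\nabla_\lambda}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lip}{\mathrm{Lip}}

\begin{document}

\title{\textbf{On the regularity of $p$-harmonic functions for infinitely degenerate vector fields: a nonlinear Fedi\u{\i} theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

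\begin{abstract}
We study weak solutions of equations of $p$-Laplace type built on the gradient
$$
\nl u=(\nabla_xu,\ \lambda(x)\nabla_yu),
$$
where $\lambda$ may vanish to any order. If $\lambda$ is H\"older continuous and its zero set is totally disconnected, we prove for every $1<p<\infty$ that solutions are locally Lipschitz in the Euclidean metric and that $\nl u$ is locally H\"older continuous. For smooth data they are smooth wherever the nonlinearity is non-degenerate. This extends Fedi\u{\i}'s hypoellipticity theorem to equations that are nonlinear in the gradient, and covers the Baouendi--Grushin $p$-Laplacian with any real exponent. The Lipschitz bound in $y$ holds even for coefficients that are only measurable in $x$.
\end{abstract}

\section{Introduction}

Since the work of Fedi\u{\i} \cite{Fe} it has been known that $\partial_x^2+\lambda(x)^2\partial_y^2$ remains hypoelliptic however fast $\lambda$ vanishes at an isolated zero. Much less is known for equations that are nonlinear in the gradient, the model being
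\begin{equation}\label{model}
\diver_\lambda\big(|\nl u|^{p-2}\nl u\big)=0,\qquad 1<p<\infty .
\end{equation}
The aim of this paper is to prove the counterpart of Fedi\u{\i}'s theorem for such equations.

We first describe the setting. Let $m,k\ge1$ and $n=m+k$, and write $z=(x,y)\in\R^m\times\R^k$. Given $0\le\lambda\in L^\infty_\loc(\R^m)$, we put
$$
\nl u=(\nabla_xu,\lambda\nabla_yu),\qquad \diver_\lambda(V^x,V^y)=\diver_xV^x+\lambda\diver_yV^y .
$$
For an open set $D\subset\R^n$, the space $W^{1,p}_\lambda(D)$ consists of those $u\in L^p(D)$ whose distributional derivatives $\nabla_xu$ and $\lambda\nabla_yu:=\nabla_y(\lambda u)$ belong to $L^p(D)$. Mollification in $y$ commutes with $\nl$ and produces functions of class $W^{1,p}_\loc$. Smooth functions are therefore locally dense, and the usual product and chain rules hold.

\begin{example}
The choice $\lambda=|x|^\gamma$, $\gamma>0$, gives the Baouendi--Grushin gradient. It comes from smooth H\"ormander vector fields when $\gamma$ is an integer, and its metric balls are doubling for every $\gamma$. The choice $\lambda=e^{-1/|x|}$ is infinitely degenerate: H\"ormander's condition and the doubling property both fail on $\{x=0\}$.
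\end{example}

We consider the equation
\begin{equation}\label{eqA}
\diver_\lambda\A(x,\nl u)=0 .
\end{equation}
Here $\A:\R^m\times\R^n\to\R^n$ is measurable in $x$, and for some $p>1$, $\Lambda\ge1$ and all $\xi\ne\zeta$,
\begin{equation}\label{A}\tag{A}
\left\{\begin{array}{l}
\A(x,0)=0,\\[0.1cm]
\langle\A(x,\xi)-\A(x,\zeta),\xi-\zeta\rangle\ge\Lambda^{-1}(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,\\[0.1cm]
|\A(x,\xi)-\A(x,\zeta)|\le\Lambda(|\xi|+|\zeta|)^{p-2}|\xi-\zeta| .
\end{array}\right.
\end{equation}
The main examples are the $\varphi$-Laplacians
$$
\Delta^\varphi_\lambda u=\diver_\lambda\Big(\frac{\varphi(|\nl u|)}{|\nl u|}\nl u\Big),
$$
where $\varphi\in C^0([0,\infty))\cap C^1((0,\infty))$ satisfies
\begin{equation}\label{Phi}\tag{$\Phi$}
\varphi(0)=0,\qquad \Lambda^{-1}t^{p-2}\le\varphi'(t)\le\Lambda t^{p-2}\quad\text{for }t>0 .
\end{equation}
They satisfy \eqref{A} with a larger $\Lambda$, and $\varphi(t)=t^{p-1}$ gives \eqref{model}.

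\begin{definition}
A function $u\in W^{1,p}_{\lambda,\loc}(D)$ is a weak solution of \eqref{eqA} in $D$ if
$$
\int_D\langle\A(x,\nl u),\nl\phi\rangle\,dz=0\qquad\text{for all }\phi\in\lip_c(D).
$$
By density, the identity then holds for all compactly supported $\phi\in W^{1,p}_\lambda(D)$.
\end{definition}

\begin{notation}
Balls without a specified centre are centred at the origin. H\"older and Lipschitz conditions always refer to the Euclidean distance. We write $t'=t/(t-1)$ for the conjugate exponent. Inequalities between measurable functions are meant almost everywhere.
\end{notation}

We address two problems:
\begin{itemize}
\item[(P1)] are weak solutions continuous, or even Lipschitz, with no restriction on the order of vanishing of $\lambda$?
\item[(P2)] is $\nl u$ H\"older continuous, and is $u$ smooth where the nonlinearity is smooth and non-degenerate?
\end{itemize}
Let us review what is known, beginning with the linear case.

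\begin{theorem}[\cite{Fe}]\label{fedii}
Let $m=k=1$, and let $\lambda$ be smooth and positive outside the origin. Then $\partial_x^2+\lambda(x)^2\partial_y^2$ is hypoelliptic.
\end{theorem}

Extensions are given in \cite{Ko,Ch}. The shape of the zero set matters. Indeed, Kusuoka and Stroock \cite{KS} showed that for $m=2$, $k=1$ and $\lambda=\exp(-|x_1|^{-s})$ the operator $\diver_\lambda\nl$ is hypoelliptic only if $s<1$.

The nonlinear theory of infinitely degenerate equations has concentrated on $\diver(A(z,u)\nabla u)=0$, which is linear in the gradient. Rios, Sawyer and Wheeden \cite{RSW} proved, under structure conditions on $A$, that continuous weak solutions are smooth. Boundedness and continuity were then studied by Korobenko, Rios, Sawyer and Shen \cite{KRSS1,KRSS2} by means of Orlicz--Sobolev inequalities. We quote a special case.

\begin{theorem}[\cite{KRSS2}, Thm.\ 1.1]\label{krss}
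Let $m=k=1$. Let $\lambda$ be even, Lipschitz, positive outside the origin, and equal to $|x|^{(\log\log\log(1/|x|))^s}$ near the origin, with $0<s<1/2$. If $A(z,u)$ is a symmetric Carath\'eodory matrix comparable to $\mathrm{diag}(1,\lambda^2)$, then weak solutions of $\diver(A(z,u)\nabla u)=0$ are continuous.
\end{theorem}

For $p\neq2$, local boundedness was obtained in \cite{MRW} from an abstract Sobolev inequality, and H\"older continuity in \cite{DFMRZ} under Sobolev, Poincar\'e and doubling hypotheses. Under conditions of Muckenhoupt type, H\"older or almost everywhere continuity is proved in \cite{CMN}. None of these gives continuity on $\{x=0\}$ for $\lambda=e^{-1/|x|}$.

Regarding (P2), the Grushin plane $\lambda=|x|$ was treated for $p$ close to $2$ in \cite{DDFM}. H\"older continuity of the horizontal gradient for all $p$ was proved in the Heisenberg group by Mukherjee and Zhong \cite{MZ}, and for H\"ormander vector fields of step two by Citti and Mukherjee \cite{CM}. As the authors of \cite{CM} point out, their estimates are specific to step two.

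To our knowledge, (P1) and (P2) were open for \eqref{model} with $p\ne2$ when $\lambda$ vanishes to infinite order. Even for $\lambda=|x|^\gamma$ with $\gamma\ne1$, we know of no published gradient estimate valid for all $p$.

Our first result needs no regularity of $\lambda$. It only requires that the degeneracy be surrounded, in the $x$ variables, by a region where the equation is elliptic:
\begin{equation}\label{F}\tag{F}
U_0\Subset U\subset\R^m\ \text{ are bounded open sets, and }\ \lambda\ge\lambda_0>0\ \text{ on }\ U\setminus U_0 .
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{A} and \eqref{F}, and let $u\in W^{1,p}_\lambda(\Omega)$ be a weak solution of \eqref{eqA} in $\Omega=U\times B_2$. Then $u$ is H\"older continuous in $U_0\times B_1$ and Lipschitz continuous there with respect to $y$. More precisely,
\begin{equation}\label{main}
\|\nabla_yu\|_{L^\infty(U_0\times B_1)}+\|u\|_{C^{0,\alpha}(U_0\times B_1)}\le C\|u\|_{L^p(\Omega)},
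\end{equation}
where $C$ and $\alpha\in(0,1)$ depend only on $n,p,\Lambda,U_0,U,\lambda_0$ and $\|\lambda\|_{L^\infty(U)}$.
\end{theorem}

\begin{remark}
The bound is for $\nabla_yu$ itself, not just for $\lambda\nabla_yu$. Inside $U_0$ the function $\lambda$ is arbitrary, and may vanish on an open set. Unlike Theorem \ref{krss}, we require the coefficients to be independent of $y$. In exchange, there is no restriction on the order of vanishing, on the dimension or on $p$.
\end{remark}

The next two theorems answer (P1) and (P2).

\begin{theorem}\label{T2}
Let $\lambda\in C^{0,\gamma}_\loc(\R^m)$, $0<\gamma\le1$, have totally disconnected zero set, and assume \eqref{Phi}. Then every weak solution of $\Delta^\varphi_\lambda u=0$ in an open set $D$ satisfies
$$
u\in\lip_\loc(D),\qquad \nl u\in C^{0,\alpha}_\loc(D),
$$
for some $\alpha=\alpha(n,p,\Lambda,\gamma)>0$.
\end{theorem}

\begin{theorem}\label{T3}
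In the setting of Theorem \ref{T2}, suppose that $\lambda^2\in C^\infty(\R^m)$ and that $g(t)=\varphi(\sqrt t)/\sqrt t$ is smooth on $(0,\infty)$. Then $u$ is smooth in the open set $\{\nl u\ne0\}$. If moreover $p=2$ and $g\in C^\infty([0,\infty))$, then $u\in C^\infty(D)$.
\end{theorem}

We give two consequences. The first is a Liouville theorem with a sharp growth condition.

\begin{corollary}\label{C1}
Let $\lambda=|x|^\gamma$ with $\gamma>0$, and assume \eqref{A}. If $u$ is a weak solution of \eqref{eqA} in $\R^n$ and
$$
u(x,y)=o\big(|x|^{1+\gamma}+|y|\big)\qquad\text{as }|z|\to\infty,
$$
then $u$ does not depend on $y$.
\end{corollary}

\begin{corollary}\label{C2}
Let $\lambda^2$ be smooth with totally disconnected zero set. Then every weak solution $u\in W^{1,2}_{\lambda,\loc}(D)$ of
$$
\diver_\lambda\bigg(\frac{\nl u}{\sqrt{1+|\nl u|^2}}\bigg)=0
$$
with $\nl u\in L^\infty_\loc(D)$ is smooth.
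\end{corollary}

\begin{remark}
We do not determine the best exponent $\alpha$. Nor do we treat zero sets that contain hypersurfaces of $\R^m$, $m\ge2$, where by \cite{KS} some restriction on the order of vanishing is necessary.
\end{remark}

The proof of Theorem \ref{T1} neither differentiates nor regularizes the equation. We compare $u$ with its translates $u_h$ in $y$. If $u_{2h}-u\le2Lh$, then $f=(u_h-u-Lh)_+$ cannot be positive at two points that differ by the translation. This gives a Poincar\'e inequality for $f$ with constant $h$. We combine it with a Caccioppoli inequality for high powers of $f$, which loses only the fixed power $|p-2|$. The result is a bound for $f$ of order almost $h^{p/|p-2|}$. Since $p/|p-2|>1$, the Lipschitz constant increases by a summable amount each time $h$ is halved.

Several ingredients are borrowed. Cut-off functions whose $x$-gradient is supported in the elliptic region belong to the linear theory \cite{Fe,Ko}. Test functions containing the bounded solution itself go back to Ladyzhenskaya and Ural'tseva \cite{LU}. For $p\le2$, the coercivity of differences of solutions is the one exploited in \cite{DFMS}. Controlling first differences through second ones is Zygmund's classical device, used for the $p$-Laplacian in the Heisenberg group by Domokos \cite{Do}. Theorem \ref{T2} follows by a freezing argument in the style of \cite{Ma}, on suitably chosen cylinders, and Theorem \ref{T3} uses Bony's paralinearization \cite{Bo}. A weighted Sobolev inequality and a form of Moser's iteration are proved in the Appendix.

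\section{Proof of Theorem \ref{T1}}

We start with a Caccioppoli inequality for the difference of two bounded solutions, in which the gradients of the solutions no longer appear as weights. Throughout this section
$$
\nu=|p-2|,\qquad\text{so that}\quad 0\le\nu<p .
$$

\begin{proposition}\label{cacc}
Assume \eqref{A}. Let $u,v$ be weak solutions of \eqref{eqA} in $D$ with $|u|,|v|\le1$. Let $K\ge0$ and $f=(u-v-K)_+$. Then, for all $q\ge2$ and $0\le\eta\in\lip_c(D)$,
\begin{equation}\label{eqcacc}
\int|\nl(\eta f^q)|^p\le C\,q^{p+2}\int|\nl\eta|^pf^{pq-\nu},\qquad C=C(p,\Lambda).
\end{equation}
\end{proposition}

\begin{proof}
Put $P=|\nl u|+|\nl v|$ and $X=\A(x,\nl u)-\A(x,\nl v)$. We have $0\le f\le2$, and on $\{f>0\}$
$$
|\nl f|\le P,\qquad \langle X,\nl f\rangle\ge\Lambda^{-1}P^{p-2}|\nl f|^2,\qquad |X|\le\Lambda P^{p-2}|\nl f| .
$$
Expressions containing $P$ are understood to vanish where $P=0$. For $\beta>2$ consider the finite integrals
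$$
I=\int\eta^pf^{\beta-2}P^{p-2}|\nl f|^2,\qquad J=\int\eta^pf^\beta P^p,\qquad R=\int|\nl\eta|^pf^\beta .
$$
Testing the difference of the two equations with $\eta^pf^{\beta-1}$ gives
\begin{equation}\label{test1}
\beta I\le C\int\eta^{p-1}f^{\beta-1}|X|\,|\nl\eta| .
\end{equation}
Next we test the equation for $u$ with $u\eta^pf^\beta$, test the equation for $v$ with $v\eta^pf^\beta$, and add. Since $|u|,|v|\le1$, H\"older's inequality yields
\begin{equation}\label{test2}
\begin{aligned}
J&\le C\int P^{p-1}\big(\beta\eta^pf^{\beta-1}|\nl f|+\eta^{p-1}f^\beta|\nl\eta|\big)\\
&\le C\big(\beta I^{1/2}J^{1/2}+J^{1-1/p}R^{1/p}\big).
\end{aligned}
\end{equation}

\noindent\emph{First case: $p\ge2$.} Take $\beta=pq-\nu$. H\"older's inequality with three factors bounds the right-hand side of \eqref{test1} by $CI^{1/2}J^{1/2-1/p}R^{1/p}$. Hence
$$
\beta I^{1/2}\le CJ^{1/2-1/p}R^{1/p}.
$$
Inserting this into \eqref{test2} we find $J\le CR$, and then $I\le CR$. As $pq-p=\beta-2$ and $|\nl f|\le P$,
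$$
\int\eta^pf^{pq-p}|\nl f|^p\le I\le C\int|\nl\eta|^pf^{pq-\nu}.
$$

\noindent\emph{Second case: $1<p<2$.} Take $\beta=pq$ and put $\tilde R=\int|\nl\eta|^pf^{\beta-\nu}$, so that $R\le2\tilde R$. Since $p'>2$ and $|\nl f|\le P$, we have $|X|^{p'}\le CP^{p-2}|\nl f|^2$ on $\{f>0\}$. The right-hand side of \eqref{test1} is therefore at most $CI^{1/p'}\tilde R^{1/p}$, whence $I\le C\tilde R$. By \eqref{test2} and Young's inequality,
$$
J\le C(\beta^2I+R)\le C\beta^2\tilde R .
$$
One more application of H\"older's inequality gives
$$
\int\eta^pf^{pq-p}|\nl f|^p\le I^{p/2}J^{1-p/2}\le Cq^2\int|\nl\eta|^pf^{pq-\nu}.
$$

In both cases \eqref{eqcacc} follows, because $\nl(\eta f^q)=q\eta f^{q-1}\nl f+f^q\nl\eta$ and $f^{pq}\le2^\nu f^{pq-\nu}$.
\end{proof}

In the rest of this section we assume \eqref{F}, and constants depend on the data listed in Theorem \ref{T1}. Let $d=\dist(U_0,\partial U)$ and define
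$$
\psi(x,y)=2\max\Big\{\frac{\dist(x,U_0)}d,\ |y|-1\Big\},\qquad \Omega_\tau=\{\psi<\tau\},\qquad d\mu=\lambda^p\,dz .
$$
For $0<\tau\le1$ we have $U_0\times B_1\Subset\Omega_\tau\Subset\Omega$. The function $\psi$ does not depend on $x$ when $x\in U_0$, so \eqref{F} gives $|\nl\psi|\le C\lambda$ in $\Omega$. Hence, for $0<\tau_1<\tau_2\le1$, there is $\eta\in\lip_c(\Omega_{\tau_2})$ such that
\begin{equation}\label{cutoff}
0\le\eta\le1,\qquad \eta=1\ \text{ on }\Omega_{\tau_1},\qquad |\nl\eta|\le\frac{C\lambda}{\tau_2-\tau_1}.
\end{equation}
Fix a unit vector $e\in\R^k$ and write $u_h(x,y)=u(x,y+he)$. Translates of solutions are solutions, and $\Omega_\tau+(0,he)\subset\Omega_{\tau+2h}$ for $h>0$.

\begin{proposition}\label{halving}
There exist $\theta\in(0,1/2)$ and $C$ with the following property. Let $u$ be a weak solution of \eqref{eqA} in $\Omega$ with $|u|\le1$ on $\Omega_{1/2}$. Let $0<h\le1/32$, $h^\theta<\tau\le3/8$ and $L\ge0$. If
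$$
u_{2h}-u\le2Lh\qquad\text{on }\Omega_\tau,
$$
then
$$
u_h-u\le(L+Ch^\theta)h\qquad\text{on }\Omega_{\tau-h^\theta}.
$$
\end{proposition}

\begin{proof}
Since $\nu<p$, we can fix $\theta\in(0,1/2)$ so small that
\begin{equation}\label{theta}
p(1-2\theta)\ge(1+\theta)(\nu+p\theta).
\end{equation}
Let $f=(u_h-u-Lh)_+$ on $\Omega_\tau$, and note that $|u|,|u_h|\le1$ there. If $z$ and $\tilde z=z+(0,he)$ both lie in $\Omega_\tau$, then
$$
(u_h-u)(z)+(u_h-u)(\tilde z)=(u_{2h}-u)(z)\le2Lh,
$$
so $f(z)f(\tilde z)=0$. Take $\tau_1<\tau_2\le\tau$, $\eta$ as in \eqref{cutoff} and $q\ge2$. The function $G=\eta f^q$, extended by zero, then satisfies $GG_h=0$.

We apply \eqref{gap} in Lemma \ref{sobolev} to $G$, followed by Proposition \ref{cacc}. With $t=pq-\nu$ and $\kappa'=(2n+1)/\theta$, this gives
$$
\Big(\int_{\Omega_{\tau_1}}f^{\kappa(t+\nu)}d\mu\Big)^{1/\kappa}\le\frac{C\,h^{p(1-\theta)}\,t^{p+2}}{(\tau_2-\tau_1)^p}\int_{\Omega_{\tau_2}}f^t\,d\mu
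$$
for every $t\ge t_0:=2p-\nu$. Set $a=\tau-h^\theta$. Since $f\le2$, Lemma \ref{moser} with $b=\tau$ yields
$$
\|f\|_{L^\infty(\Omega_a,\mu)}\le Ch^\omega,\qquad
\omega=\frac{p(1-2\theta)}{\nu+t_0/\kappa'}\ge\frac{p(1-2\theta)}{\nu+p\theta}\ge1+\theta,
$$
where the last step is \eqref{theta}.

It remains to extend this bound to the set $\{\lambda=0\}$. Let $\tilde f=(u_h-u-Lh-Ch^{1+\theta})_+$. We have shown that $\lambda\tilde f=0$ in $\Omega_a$. If $\eta$ is as in \eqref{cutoff} with $\tau_2=a$, the right-hand side of \eqref{eqcacc} for $\tilde f$ and $q=2$ vanishes. Thus $\eta\tilde f^2=0$ by the Poincar\'e inequality in \eqref{sob}. Letting $\tau_1\uparrow a$ we conclude that $\tilde f=0$ in $\Omega_a$.
\end{proof}

\subsection*{Proof of Theorem \ref{T1}}

\emph{Step 1: boundedness.} Let $f=u_+$, $f_N=\min\{f,N\}$ and $t\ge p$. Testing \eqref{eqA} with $\eta^pff_N^{t-p}$ and using Young's inequality, we get
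\begin{equation}\label{cacc0}
\int\big|\nl\big(\eta ff_N^{t/p-1}\big)\big|^p\le Ct^p\int|\nl\eta|^pf^pf_N^{t-p}.
\end{equation}
Take $\eta$ as in \eqref{cutoff}, apply the Sobolev inequality in \eqref{sob} and let $N\to\infty$. We obtain the hypothesis of Lemma \ref{moser} with $\kappa=\kappa_0$, $t_0=p$, and $0$ in place of $\nu$. Therefore
$$
u\le M:=C\|u\|_{L^p(\Omega)}\qquad\mu\text{-a.e.\ in }\Omega_{3/4}.
$$
Now apply \eqref{cacc0} with $t=p$ to the solution $u-M$, with $\eta$ as in \eqref{cutoff} for $\tau_1=1/2$, $\tau_2=3/4$. The right-hand side vanishes, so $u\le M$ a.e.\ in $\Omega_{1/2}$ by the Poincar\'e inequality.

For $c\ne0$, the function $u/c$ solves an equation satisfying \eqref{A} with the same $\Lambda$. The bound thus applies to $-u$ as well. Dividing by $M$, we may assume from now on that $|u|\le1$ on $\Omega_{1/2}$.

\emph{Step 2: the Lipschitz bound.} Choose $\bar h\le1/32$ with $\bar h^\theta\sum_{j\ge1}2^{-j\theta}\le1/8$. Given $h_0\in(\bar h/2,\bar h]$, put $h_j=2^{-j}h_0$ and
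$$
\tau_0=\frac38,\quad \tau_j=\tau_{j-1}-h_j^\theta,\qquad L_0=\frac2{h_0},\quad L_j=L_{j-1}+Ch_j^\theta,
$$
with $C$ as in Proposition \ref{halving}. Then $\tau_j\ge1/4$ and $L_j\le L:=4/\bar h+C/8$. Clearly $u_{h_0}-u\le L_0h_0$ on $\Omega_{\tau_0}$. By Proposition \ref{halving} and induction,
$$
u_{h_j}-u\le L_jh_j\quad\text{on }\Omega_{\tau_j}\qquad\text{for all }j .
$$
Consequently $u_h-u\le Lh$ on $\Omega_{1/4}$ for every $h\in(0,\bar h]$ and every unit vector $e$. This means that $|\nabla_yu|\le L$ in $\Omega_{1/4}$.

\emph{Step 3: H\"older continuity.} In $\Omega_{1/4}$ we now have $u\in W^{1,p}$ and $|\nabla u|\le|\nl u|+L$. We apply \eqref{cacc0} with $t=p$ to $\pm(u-K)$, $K\in\R$. For $\eta\in\lip_c(\Omega_{1/4})$ with $0\le\eta\le1$, this gives
$$
\int\eta^p|\nabla(u-K)_\pm|^p\le C\int|\nabla\eta|^p(u-K)_\pm^p+CL^p\big|\{\eta(u-K)_\pm>0\}\big| .
$$
So $u$ belongs to a Euclidean De Giorgi class, and the H\"older estimate in \eqref{main} follows from De Giorgi's theorem \cite[Chapter 7]{Gi}. \qed

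\subsection*{Proof of Corollary \ref{C1}}

For $R>0$, the function $u^R(x,y)=u(Rx,R^{1+\gamma}y)$ solves \eqref{eqA} with $R^{p-1}\A(Rx,\xi/R)$ in place of $\A$. This field satisfies \eqref{A} with the same $\Lambda$. Theorem \ref{T1}, with $U_0=B_1$ and $U=B_2$, gives
$$
R^{1+\gamma}\|\nabla_yu\|_{L^\infty(B_R\times B_{R^{1+\gamma}})}\le C\|u^R\|_{L^\infty(B_2\times B_2)}=o(R^{1+\gamma}).
$$
Letting $R\to\infty$ we obtain $\nabla_yu=0$. \qed

\subsection*{Sharpness of Theorem \ref{T1} and Corollary \ref{C1}}

Condition \eqref{F} cannot be omitted: if $\lambda=0$ on $U$, every function of $y$ in $L^p(B_2)$ is a solution. Next, $u=y_1$ solves $\Delta^\varphi_\lambda u=0$ for all $\lambda$ and $\varphi$, because $\varphi(\lambda)$ does not depend on $y$. Hence $o$ cannot be replaced by $O$ in Corollary \ref{C1}.

\section{Proof of Theorem \ref{T2}}

We first show that a bound on $\nabla_yu$ is enough to control $\nl u$, whatever the zero set of $\lambda$. In this section $\A(\xi)=\varphi(|\xi|)\xi/|\xi|$.

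We use the following Euclidean estimate \cite{DB,Li}. Under \eqref{Phi}, there are $\alpha_0\in(0,1)$ and $C$, depending on $n,p,\Lambda$, such that every weak solution $v\in W^{1,p}(B_\rho\times B_\rho)$ of $\diver\A(\nabla v)=0$ satisfies
\begin{equation}\label{eucl}
\sup_{B_{\rho/2}\times B_{\rho/2}}|\nabla v|+\rho^{\alpha_0}[\nabla v]_{C^{0,\alpha_0}(B_{\rho/2}\times B_{\rho/2})}\le C\Big(\fint_{B_\rho\times B_\rho}|\nabla v|^p\Big)^{1/p}.
\end{equation}

\begin{proposition}\label{freeze}
Let $\lambda\in C^{0,\gamma}_\loc(\R^m)$ and assume \eqref{Phi}. If $u$ is a weak solution of $\Delta^\varphi_\lambda u=0$ in $D$ and $\nabla_yu\in L^\infty_\loc(D)$, then $\nl u\in C^{0,\alpha}_\loc(D)$ for some $\alpha=\alpha(n,p,\Lambda,\gamma)>0$.
\end{proposition}

\begin{proof}
Let $z_0=(x_0,y_0)$ range in a compact subset of $D$, and let $\rho\le1$ be small. Constants, but not exponents, may depend on $u$, on $\lambda$ and on the compact set. Let $H\ge1$ be a local H\"older constant for $\lambda$, and put
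$$
\sigma=\sigma(x_0,\rho)=\lambda(x_0)+2H\rho^\gamma,\qquad Q_\rho=Q_\rho(z_0)=B_\rho(x_0)\times B_{\rho\sigma}(y_0).
$$
Then $0<\sigma-\lambda\le3H\rho^\gamma$ on $Q_\rho$. For $0<\tau\le1$ we have $\tau^\gamma\sigma(x_0,\rho)\le\sigma(x_0,\tau\rho)\le\sigma(x_0,\rho)$. Hence
\begin{equation}\label{cyl}
Q_{\tau\rho}\subset z_0+\tau(Q_\rho-z_0),\qquad |Q_{\tau\rho}|\ge\tau^N|Q_\rho|,\qquad N=n+k\gamma .
\end{equation}
Write $\xi=\nl u$ and $E(\rho)=1+\big(\fint_{Q_\rho}|\xi|^p\big)^{1/p}$.

\emph{Step 1: comparison.} Let $\nabla_\sigma=(\nabla_x,\sigma\nabla_y)$, and let $v\in u+W^{1,p}_0(Q_\rho)$ solve $\diver_\sigma\A(\nabla_\sigma v)=0$. We claim that
\begin{equation}\label{compare}
\Big(\fint_{Q_\rho}|\xi-\nabla_\sigma v|^p\Big)^{1/p}\le C\rho^\delta E(\rho),\qquad \delta=\gamma\min\Big\{\frac1p,\frac{p-1}2\Big\}.
\end{equation}
Put $\phi=u-v$ and $W=|\nabla_\sigma u|+|\nabla_\sigma v|$. Since $\nabla_yu$ is bounded, $|\nabla_\sigma u-\xi|\le C\rho^\gamma$. Testing the equation for $v$ with $\phi$ then shows that $\fint_{Q_\rho}W^p\le CE(\rho)^p$. Testing both equations with $\phi$, we get
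\begin{multline*}
\int\langle\A(\nabla_\sigma u)-\A(\nabla_\sigma v),\nabla_\sigma\phi\rangle\\
=\int\langle\A(\nabla_\sigma u)-\A(\xi),\nabla_\sigma\phi\rangle+\int\frac{\sigma-\lambda}\sigma\langle\A^y(\xi),\sigma\nabla_y\phi\rangle .
\end{multline*}
Here $|\A^y(\xi)|\le C|\xi|^{p-2}|\xi^y|$ and $|\xi^y|\le C\sigma$. If $p\ge2$, it follows that
$$
|\A(\nabla_\sigma u)-\A(\xi)|+\frac{\sigma-\lambda}\sigma|\A^y(\xi)|\le C\rho^\gamma(1+|\xi|)^{p-2}.
$$
If $p<2$, the same sum is at most
$$
C|\nabla_\sigma u-\xi|^{p-1}+C\,\frac{\sigma-\lambda}\sigma\,\sigma^{p-1}\le C(\sigma-\lambda)^{p-1}\le C\rho^{\gamma(p-1)}.
$$
By \eqref{A} and H\"older's inequality, in both cases
$$
\fint_{Q_\rho}W^{p-2}|\nabla_\sigma\phi|^2\le C\rho^{\gamma\min\{1,p-1\}}E(\rho)^p .
$$
For $p\ge2$ the left-hand side dominates $\fint|\nabla_\sigma\phi|^p$. For $p<2$ we use
$$
\fint|\nabla_\sigma\phi|^p\le\Big(\fint W^{p-2}|\nabla_\sigma\phi|^2\Big)^{p/2}\Big(\fint W^p\Big)^{1-p/2}.
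$$
This proves \eqref{compare}.

\emph{Step 2: decay.} The function $v(x_0+x,y_0+\sigma y)$ solves the Euclidean equation in $B_\rho\times B_\rho$. From \eqref{eucl}, \eqref{cyl} and \eqref{compare} we deduce, for $\tau\le1/2$,
\begin{gather}
E(\tau\rho)\le C_1\big(1+\tau^{-N/p}\rho^\delta\big)E(\rho),\label{dec1}\\
\fint_{Q_{\tau\rho}}|\xi-\nabla_\sigma v(z_0)|\le C\big(\tau^{\alpha_0}+\tau^{-N/p}\rho^\delta\big)E(\rho).\label{dec2}
\end{gather}
Given $\varepsilon>0$, choose $\tau\le1/2$ with $2C_1\le\tau^{-\varepsilon}$, and then $\rho_0$ with $\tau^{-N/p}\rho_0^\delta\le1$. Iterating \eqref{dec1} and using \eqref{cyl} at the intermediate radii, we find $E(\rho)\le C_\varepsilon\rho^{-\varepsilon}$ for $\rho\le\rho_0$.

Now let $b=\delta/(\alpha_0+N/p)$ and $\varepsilon=b\alpha_0/2$, and take $\tau=\rho^b$ in \eqref{dec2}. Denote by $\xi_r(z_0)$ the mean of $\xi$ over $Q_r(z_0)$. With $r=\rho^{1+b}$, we obtain for all small $r$
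$$
\fint_{Q_r(z_0)}|\xi-\xi_r(z_0)|\le Cr^{\alpha_1},\qquad \alpha_1=\frac{b\alpha_0}{2(1+b)}.
$$

\emph{Step 3: conclusion.} By \eqref{cyl} and a dyadic summation, $\xi_r(z_0)$ tends to a limit $\bar\xi(z_0)$ as $r\to0$, and
\begin{equation}\label{camp}
\fint_{Q_r(z_0)}|\xi-\bar\xi(z_0)|\le Cr^{\alpha_1}.
\end{equation}
Averages over products of balls differentiate $L^p$ functions for $p>1$ \cite{JMZ}, so $\bar\xi=\xi$ almost everywhere.

If $|z_1-z_0|\le r^{1+\gamma}/4$, then
$$
\tfrac18\,\sigma(x_0,r)\le\sigma(x_1,r/4)\le\tfrac32\,\sigma(x_0,r).
$$
Hence $Q_{r/4}(z_1)\subset Q_r(z_0)$, and the two cylinders have comparable measure. By \eqref{camp}, $|\bar\xi(z_1)-\bar\xi(z_0)|\le Cr^{\alpha_1}$. The proposition follows with $\alpha=\alpha_1/(1+\gamma)$.
\end{proof}

\subsection*{Proof of Theorem \ref{T2}}

Let $Z=\{\lambda=0\}$. We claim that every $x_0\in\R^m$ has arbitrarily small neighbourhoods $U_0\Subset U$ satisfying \eqref{F}. This is clear if $x_0\notin Z$.

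Suppose $x_0\in Z$. Since $Z$ is locally compact and totally disconnected, $x_0$ lies in compact, relatively open subsets $Z_0\subset Z$ of arbitrarily small diameter. Such a set has positive distance from $Z\setminus Z_0$. For small $\varepsilon$, let $U_0$ and $U$ be the $\varepsilon$- and $2\varepsilon$-neighbourhoods of $Z_0$. The compact set $\overline U\setminus U_0$ does not meet $Z$, which proves the claim.

A dilation in $y$ only multiplies $\lambda$ by a constant. Theorem \ref{T1} therefore applies near every point of $D$ and gives $\nabla_yu\in L^\infty_\loc(D)$. By Proposition \ref{freeze}, $\nl u\in C^{0,\alpha}_\loc(D)$. In particular $\nabla_xu$ is locally bounded, and $u$ is locally Lipschitz. \qed

\subsection*{Sharpness of Theorem \ref{T2}}

The solution $u=y_1$ has $|\nl u|=\lambda$. Thus the H\"older continuity of $\lambda$ is necessary, and $\alpha$ cannot exceed the H\"older exponent of $\lambda$.

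\section{Proof of Theorem \ref{T3}}

Let $P_j$, $j\ge0$, be self-adjoint Littlewood--Paley projections in the variable $y\in\R^k$, and let $T$ denote the paraproduct. We recall the following facts; see \cite{Bo} and \cite[Chapter 2]{BCD}. Let $s>0$ and $0<\alpha<1$. Let $F$ be smooth with $F(0)=0$, let $\zeta\in H^s\cap C^{0,\alpha}(\R^k;\R^n)$, and put $\mathbb M=DF(\zeta)$. Then
$$
\|F(\zeta)\|_{H^s}+\|F(\zeta)-T_{\mathbb M}\zeta\|_{H^{s+\alpha}}\le C\|\zeta\|_{H^s}.
$$
Moreover, for $\eta\in C^\infty_c(\R^k)$ the commutator $[\eta,T_{\mathbb M}]$ maps $H^s$ to $H^{s+\alpha}$, and
$$
\sum_j4^{j(s+\alpha)}\|P_jT_{\mathbb M}G-\mathbb MP_jG\|_{L^2}^2\le C\|G\|^2_{H^s}.
$$
Together, these give
\begin{equation}\label{para}
\sum_j4^{j(s+\alpha)}\big\|P_j(\eta F(\zeta))-\mathbb MP_j(\eta\zeta)\big\|_{L^2}^2\le C\|\zeta\|_{H^s}^2 .
\end{equation}
The constants depend on $\zeta$ only through $\|\zeta\|_{C^{0,\alpha}}$, and on $\eta$ only through finitely many of its derivatives.

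Write again $\xi=\nl u$ and $\A(\zeta)=g(|\zeta|^2)\zeta$. Fix $z_0\in D$ and put $\xi_0=\xi(z_0)$. Assume that $\xi_0\neq0$, or that we are in the second case of the theorem. Then $\A$ is smooth and $D\A$ is uniformly positive definite on a closed ball $\mathcal B$ centred at $\xi_0$.

By Theorem \ref{T2} and its proof, $z_0$ has a neighbourhood $\Omega=U\times B\Subset D$, with $B$ a ball, such that \eqref{F} holds, $\xi\in C^{0,\alpha}(\Omega)$ with $\alpha<1$, and $\xi(\Omega)\subset\mathcal B$. We write $G\in\mathcal H^s$ if $\eta G\in L^2(\R^m;H^s(\R^k))$ for every $\eta\in C_c^\infty(\Omega)$. In particular, $\xi\in\mathcal H^s$ for $0<s<\alpha$. Below, $\|\cdot\|$ is the norm of $L^2(\R^n)$.

\emph{Step 1: if $s>0$ and $\xi\in\mathcal H^s$, then $\xi\in\mathcal H^{s+\alpha}$.} Since $\nabla_y(\lambda u)=\xi^y$, we have $\lambda u\in\mathcal H^{s+1}$. Let $\eta=\eta_1(x)\eta_2(y)$, where $\eta_1\in C^\infty_c(U)$ equals $1$ on $U_0$ and $\eta_2\in C_c^\infty(B)$. Such functions can be taken equal to $1$ on any compact subset of $\Omega$. By \eqref{F}, $\nl\eta=\lambda b$ for some $b\in C^\infty_c(\Omega;\R^n)$. The function $w=\eta u$ then satisfies
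$$
\nl w=\eta\xi+\lambda ub .
$$
Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on the support of $\eta$. Put $\zeta=\chi(\xi-\xi_0)$ and $\mathbb M=D\A(\xi_0+\zeta)$. For each fixed $x$, apply the facts above to a smooth extension of $F=\A(\xi_0+\cdot)-\A(\xi_0)$, and then integrate in $x$. We get $\A(\xi)\in\mathcal H^s$ and, by \eqref{para},
$$
\sum_j4^{j(s+\alpha)}\|R_j\|^2<\infty,\qquad R_j:=P_j(\eta\A(\xi))-\mathbb MP_j(\eta\xi).
$$
Testing the equation with $\eta P_j^2w$ gives
$$
\int\big\langle\mathbb M\nl P_jw-\mathbb MP_j(\lambda ub)+R_j,\ \nl P_jw\big\rangle=-\int P_j\langle\A(\xi),b\rangle\,\lambda P_jw .
$$
For $j\ge1$, Bernstein's inequality in $y$ gives $\|\lambda P_jw\|\le C2^{-j}\|\nl P_jw\|$. As $\mathbb M$ is uniformly positive definite,
$$
\|\nl P_jw\|\le C\big(\|R_j\|+\|P_j(\lambda ub)\|+2^{-j}\|P_j\langle\A(\xi),b\rangle\|\big).
$$
The right-hand side is square summable after multiplication by $2^{j(s+\alpha)}$. Hence $\nl w$, and with it $\eta\xi$, belongs to $L^2(\R^m;H^{s+\alpha}(\R^k))$.

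\emph{Step 2: regularity in $y$.} By Step 1 and the Poincar\'e inequality in $x$, we have $\|P_jw\|\le C_s2^{-js}$ for every $s$. We claim that, for integers $l\ge0$ and $0<\tilde a<a<1$,
\begin{equation}\label{ysmooth}
u\in C^{l,a}_\loc(\Omega)\quad\Longrightarrow\quad\partial_y^\beta u\in C^{l,\tilde a}_\loc(\Omega)\ \text{ for all multi-indices }\beta .
\end{equation}
Indeed, in this case $\|P_jw\|_{C^{l,a}}\le C$. The interpolation inequality
$$
\|G\|_{C^{l,\tilde a}}\le C\|G\|^\vartheta\|G\|_{C^{l,a}}^{1-\vartheta},
$$
valid for some $\vartheta>0$, shows that $\|P_jw\|_{C^{l,\tilde a}}$ decays faster than any power of $2^{-j}$. This proves \eqref{ysmooth}. Since $u$ is Lipschitz, the case $l=0$ shows that $\nabla_yu$ is H\"older continuous. So is $\nabla_xu$, and therefore $u\in C^{1,a}_\loc(\Omega)$ for some $a>0$.

\emph{Step 3: regularity in all variables.} Suppose that $u\in C^{l,a}_\loc(\Omega)$ with $l\ge1$, and let $\tilde a<a$. We rewrite the equation as $\diver\mathbf a(z,\nabla u)=G$, where
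\begin{align*}
\mathbf a(z,\zeta)&=\Big(g\big(|\zeta^x|^2+\lambda(x)^2|\nabla_yu(z)|^2\big)\zeta^x,\ \zeta^y\Big),\\
G&=\Delta_yu-\diver_y\big(g(|\xi|^2)\lambda^2\nabla_yu\big).
\end{align*}
By \eqref{ysmooth}, $\nabla_yu\in C^{l,\tilde a}_\loc$. Near the graph of $\nabla u$, the field $\mathbf a$ is thus smooth in $\zeta$ and of class $C^{l,\tilde a}$ in $z$. Also $G\in C_\loc^{l-1,\tilde a}$, being a smooth function of $x$, $\nabla u$ and $\nabla\nabla_yu$.

The matrix $\partial_\zeta\mathbf a(z,\nabla u)$ is block diagonal. Its blocks are the upper left $m\times m$ block of $D\A(\xi)$ and the identity, so it is uniformly positive definite. Schauder's theory \cite[Chapters 6 and 8]{GT}, applied to difference quotients, gives $u\in C^{l+1,\tilde a}_\loc(\Omega)$. By induction, $u\in C^\infty(\Omega)$. \qed

\subsection*{Proof of Corollary \ref{C2}}

Locally we have $|\nl u|\le T$ for some $T$. Modify $\varphi(t)=t/\sqrt{1+t^2}$ smoothly for $t>T$ so that \eqref{Phi} holds with $p=2$. Then $u$ solves the modified equation, $\lambda\in C^{0,1/2}_\loc$, and Theorem \ref{T3} applies. \qed

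\subsection*{Sharpness of Theorem \ref{T3}}

Every Euclidean $p$-harmonic function of $x$ solves \eqref{model}. For $m\ge2$ and $p\ne2$ such functions need not be smooth at their critical points \cite{IM}. Hence the restriction to $\{\nl u\ne0\}$ cannot be removed in general.

\section{Appendix}

We prove here the two lemmas used in Section 2, keeping the notation $\Omega=U\times B_2$, $\Omega_\tau$, $d\mu=\lambda^pdz$ and $G_h=G(x,y+he)$. The first one uses only that $\lambda$ is bounded.

\begin{lemma}\label{sobolev}
Let $\kappa_0=1+\frac1{2n}$, and let $G\in W^{1,p}_\lambda(\Omega)$ have compact support in $\Omega$ and be extended by zero. Then
\begin{equation}\label{sob}
\|G\|_{L^p}\le C\|\nabla_xG\|_{L^p},\qquad \|G\|_{L^{p\kappa_0}(\mu)}\le C\|\nl G\|_{L^p}.
\end{equation}
If in addition $GG_h=0$ for some $h>0$, then for $\theta\in(0,1)$ and $\kappa$ defined by $\kappa'=(2n+1)/\theta$,
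\begin{equation}\label{gap}
\|G\|_{L^{p\kappa}(\mu)}\le Ch^{1-\theta}\|\nl G\|_{L^p}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{sob} for $G\in C^\infty_c(\Omega)$. The first inequality is Poincar\'e's inequality on the slices $U\times\{y\}$.

Put $\mathcal E=\|\nl G\|_{L^p}$, $S=\lambda G$ and $r=pn/(n-1)$. On bounded subsets of $\R^m$ and of $\R^k$ we have $W^{1,p}_0\subset L^r$. We apply this on the two families of slices, and use Minkowski's inequality for the second family:
$$
\|S\|_{L^p_y(L^r_x)}\le C\mathcal E,\qquad \|S\|_{L^r_y(L^p_x)}\le\|S\|_{L^p_x(L^r_y)}\le C\mathcal E .
$$
By H\"older's inequality in $x$ and then in $y$, $\|S\|_{L^s}\le C\mathcal E$, where $2/s=1/p+1/r$. Since $p/s=1-\frac1{2n}$,
$$
\int|G|^{p\kappa_0}d\mu=\int|S|^p|G|^{p/(2n)}\le\|S\|_{L^s}^p\|G\|_{L^p}^{p/(2n)}\le C\mathcal E^{p\kappa_0}.
$$
This proves \eqref{sob}.

If $GG_h=0$, then $|G|\le|G_h-G|$. As $\lambda$ does not depend on $y$,
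$$
\|G\|_{L^p(\mu)}\le\|\lambda(G_h-G)\|_{L^p}\le h\|\lambda\nabla_yG\|_{L^p}.
$$
Since $1/\kappa=1-\theta+\theta/\kappa_0$, interpolation with \eqref{sob} gives \eqref{gap}.
\end{proof}

\begin{lemma}\label{moser}
Let $\kappa>1$, $\nu\ge0$, $t_0\ge1$, $c\ge0$, $\Gamma>0$ and $0<a<b\le1$. Let $0\le f\in L^{t_0}(\Omega_b,\mu)$ satisfy
$$
\Big(\int_{\Omega_{\tau_1}}f^{\kappa(t+\nu)}d\mu\Big)^{1/\kappa}\le\frac{\Gamma\,t^c}{(\tau_2-\tau_1)^p}\int_{\Omega_{\tau_2}}f^t\,d\mu
$$
for all $t\ge t_0$ and $a\le\tau_1<\tau_2\le b$. Then, with $C=C(p,\kappa,\nu,t_0,c)$,
$$
\|f\|_{L^\infty(\Omega_a,\mu)}^{\,t_0+\nu\kappa'}\le C\Big(\frac\Gamma{(b-a)^p}\Big)^{\kappa'}\int_{\Omega_b}f^{t_0}d\mu .
$$
\end{lemma}

\begin{proof}
Define $t_{i+1}=\kappa(t_i+\nu)$, so that $t_i=\kappa^i(t_0+\nu\kappa')-\nu\kappa'$. Let $Y_i$ be the integral of $f^{t_i}$ over $\Omega_{a+2^{-i}(b-a)}$ with respect to $\mu$. By hypothesis, $Y_{i+1}^{1/\kappa}\le C^{i+1}\Gamma(b-a)^{-p}Y_i$. Hence
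$$
Y_i^{\kappa^{-i}}\le Y_0\prod_{j=0}^{i-1}\big(C^{j+1}\Gamma(b-a)^{-p}\big)^{\kappa^{-j}}.
$$
We have $\sum_{j\ge0}\kappa^{-j}=\kappa'$ and $\sum_{j\ge0}j\kappa^{-j}<\infty$, while $t_i\kappa^{-i}\to t_0+\nu\kappa'$. The conclusion follows on letting $i\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Bo} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).
\bibitem{Ch} M. Christ, \emph{Hypoellipticity in the infinitely degenerate regime}, in Complex Analysis and Geometry, de Gruyter, 2001, 59--84.
\bibitem{CM} G. Citti, S. Mukherjee, \emph{Regularity of quasi-linear equations with H\"ormander vector fields of step two}, arXiv:2110.04377.
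\bibitem{CMN} D. Cruz-Uribe, K. Moen, V. Naibo, \emph{Regularity of solutions to degenerate $p$-Laplacian equations}, arXiv:1110.3295.
\bibitem{DFMS} L. D'Ambrosio, A. Farina, E. Mitidieri, J. Serrin, \emph{Comparison principles, uniqueness and symmetry results of solutions of quasilinear elliptic equations and inequalities}, Nonlinear Anal. 90 (2013).
\bibitem{DB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983).
\bibitem{DDFM} G. Di Fazio, A. Domokos, M. S. Fanciullo, J. J. Manfredi, \emph{Subelliptic Cordes estimates in the Gru\v{s}in plane}, Manuscripta Math. 120 (2006).
\bibitem{DFMRZ} G. Di Fazio, M. S. Fanciullo, D. D. Monticelli, S. Rodney, P. Zamboni, \emph{Matrix weights and regularity for degenerate elliptic equations}, Nonlinear Anal. 237 (2023).
\bibitem{Do} A. Domokos, \emph{Differentiability of solutions for the non-degenerate $p$-Laplacian in the Heisenberg group}, J. Differential Equations 204 (2004).
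\bibitem{Fe} V. S. Fedi\u{\i}, \emph{A certain criterion for hypoellipticity}, Mat. Sb. (N.S.) 85(127) (1971), 18--48.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.
\bibitem{IM} T. Iwaniec, J. J. Manfredi, \emph{Regularity of $p$-harmonic functions on the plane}, Rev. Mat. Iberoamericana 5 (1989).
\bibitem{JMZ} B. Jessen, J. Marcinkiewicz, A. Zygmund, \emph{Note on the differentiability of multiple integrals}, Fund. Math. 25 (1935).
\bibitem{Ko} J. J. Kohn, \emph{Hypoellipticity of some degenerate subelliptic operators}, J. Funct. Anal. 159 (1998).
\bibitem{KRSS1} L. Korobenko, C. Rios, E. Sawyer, R. Shen, \emph{Local boundedness, maximum principles, and continuity of solutions to infinitely degenerate elliptic equations with rough coefficients}, Mem. Amer. Math. Soc. 269 (2021).
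\bibitem{KRSS2} L. Korobenko, C. Rios, E. Sawyer, R. Shen, \emph{Regularity for infinitely degenerate inhomogeneous elliptic equations, Part II: a lower half-Harnack inequality and continuity}, arXiv:1506.09203.
\bibitem{KS} S. Kusuoka, D. Stroock, \emph{Applications of the Malliavin calculus, II}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985).
\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.
\bibitem{Li} G. M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations 16 (1991).
\bibitem{Ma} J. J. Manfredi, \emph{Regularity for minima of functionals with $p$-growth}, J. Differential Equations 76 (1988).
\bibitem{MRW} D. D. Monticelli, S. Rodney, R. L. Wheeden, \emph{Boundedness of weak solutions of degenerate quasilinear equations with rough coefficients}, arXiv:1106.4811.
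\bibitem{MZ} S. Mukherjee, X. Zhong, \emph{$C^{1,\alpha}$-regularity for variational problems in the Heisenberg group}, arXiv:1711.04671.
\bibitem{RSW} C. Rios, E. Sawyer, R. Wheeden, \emph{Hypoellipticity for infinitely degenerate quasilinear equations and the Dirichlet problem}, arXiv:1103.3030.
\end{thebibliography}

\end{document}
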